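\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jr}{\langle r\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[An exact criterion for NLWs on exterior domains]
{An exact criterion for global decaying solutions to semilinear wave equations with first-order derivatives on three-dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\Box u=F(\pa u)$ outside a nontrapping obstacle in $\R^3$, where $F\in C^2$ and $F(0)=\pa F(0)=0$. We give an explicit condition on $F$ which is necessary and sufficient for all data of small size $\ep$ to have global solutions with $|\pa u|\lesssim\ep/(1+|x|)$. It is a one-sided integral condition on the values of $F$ on the null cone, and it replaces the known sufficient Dini condition on $\sup|\pa^2F|$. The incoming and angular parts of the data carry a mild weight, which is bounded under that Dini condition and cannot be removed in general. For a class of non-negative $F$ containing all convex ones, the criterion also separates global existence from blow-up, and we estimate the lifespan from both sides.
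\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal K\subset\R^3$ be empty, or a smooth, compact and nontrapping obstacle which lies in the unit ball and has the origin in its interior. On $M=\R^3\setminus\mathcal K$ we study
\begin{equation}\label{eq-main}
\left\{\begin{aligned}
&\Box u=\pa_t^2u-\Delta u=F(\pa u), && (t,x)\in(0,T)\times M,\\
&u(t,x)=0, && x\in\pa M,\\
&u(0,x)=f(x),\quad u_t(0,x)=g(x), && x\in M,
\end{aligned}\right.
\end{equation}
where $\pa=(\pa_t,\nabla)$. Throughout the paper,
\[
F\in C^2(\R^4;\R),\qquad F(0)=0,\qquad \pa F(0)=0,\qquad \rho(\tau)=\sup_{|q|\le\tau}|\pa^2F(q)|.
\]
We write $x=r\omega$ with $r=|x|$, and $\jr=1+r$. The rotation fields are denoted by $\Omega$, and $Y=(\nabla,\Omega)$, $Z=(\pa,\Omega)$.

The data are \emph{admissible} if $f$ and $Y^{\le2}(\nabla f,g)$ belong to $L^2(M)$, and $f=g=\Delta f+F(g,\nabla f)=0$ on $\pa M$. A \emph{solution} on $[0,T]$ is required to satisfy
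\[
u\in C([0,T];H^1_0(M)),\qquad \pa Z^{\le2}u\in C([0,T];L^2(M)),\qquad |\pa u|\le1 .
\]
The last requirement agrees with \cite{Shao}, where $F$ is defined only on the unit ball. The \emph{lifespan} is the supremum of such $T$, and blow-up means that it is finite. Our aim is to determine exactly those $F$ for which small solutions are global and keep the spatial decay of free waves.

We begin with earlier work. For $F=|u_t|^p$ in $\R^3$, the critical power in the Glassey conjecture is $p=2$. Small solutions are global for $p>2$, by Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz}. For $p=2$ they are almost global and can blow up, by John--Klainerman \cite{JK} and John \cite{John}. For nontrapping obstacles, the existence results are due to Keel--Smith--Sogge \cite{KSS} and Wang \cite{Wang}. Chen--Palmieri \cite{CP} identified the Dini condition on $\mu$ as the threshold for $F=|u_t|^2\mu(|u_t|)$, with existence for radial data.

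The result which we improve is that of Shao \cite[Theorem 1.1]{Shao}. It states that \eqref{eq-main} has a global solution whenever $\|Y^{\le2}(\nabla f,g)\|_{L^2}$ is small, provided that
\begin{equation}\label{eq-Dini}
\int_0^1\rho(\tau)\frac{d\tau}{\tau}<\infty .
\end{equation}
This is shown there to be sharp for sample nonlinearities, but it is not a necessary condition. For instance, it excludes the null form $u_t^2-|\nabla u|^2$ of \cite{Chr,Kl}. For smooth systems, conditions weaker than the null condition have been formulated through H\"ormander's asymptotic equation \cite{Hor}; see Katayama--Matoba--Sunagawa \cite{KMS} and Keir \cite{Keir}. These involve only the quadratic Taylor polynomial of $F$, so they do not detect the phenomena behind \eqref{eq-Dini}.

To state our criterion, let $\mathcal N=\{\zeta=(\zeta_0,\zeta')\in\R^{1+3}:|\zeta_0|=|\zeta'|=1\}$ and
\[
m_\zeta(\tau)=\zeta_0\,\frac{F(\tau\zeta)}{\tau^2},\qquad \zeta\in\mathcal N,\quad 0<\tau\le1 .
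\]
These functions are uniformly bounded, since $|m_\zeta(\tau)|\le\rho(\sqrt2\tau)$. The criterion is
\begin{equation}\tag{C}\label{C}
\sup_{\zeta\in\mathcal N}\ \sup_{0<a<b\le1}\ \int_a^b\big(m_\zeta(\tau)+\lambda\,m_\zeta(\tau)^2\big)\frac{d\tau}{\tau}<\infty
\quad\text{for some }\lambda>0 .
\end{equation}

To measure the data, we use the operator
\[
\D\psi=\nabla\psi+\Big(\pa_t\psi+\frac{\psi}{r}\Big)\omega ,
\]
which annihilates the outgoing waves $U(r-t)/r$. Put $\D(f,g)=\nabla f+(g+f/r)\omega$, and for $\sigma>0$ let
\begin{gather*}
\|(f,g)\|_\sigma=\|Y^{\le2}(\nabla f,g)\|_{L^2(M)}+\|w_\sigma Y^{\le2}\D(f,g)\|_{L^2(r>2)},\\
w_\sigma(r)=\exp\Big(\sigma\int_{1/\jr}^1\rho(\tau)\frac{d\tau}{\tau}\Big)\le\jr^{\sigma\rho(1)} .
\end{gather*}

\begin{theorem}\label{thm-main}
\textup{(i)} Suppose that \eqref{C} holds. For every $\sigma>0$ there are $\ep_1,C>0$ such that all admissible data with $\|(f,g)\|_\sigma=\ep\le\ep_1$ have a unique global solution, and
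\begin{equation}\label{eq-decay}
|\pa u(t,x)|\le C\ep\jr^{-1}.
\end{equation}

\textup{(ii)} Suppose that \eqref{C} fails. Then there is $A>0$ with the following property. There are radial data $f,g\in C_c^\infty(M)$, with $\D(f,g)=0$ and with $\|Y^{\le2}(\nabla f,g)\|_{L^2}$ arbitrarily small, whose solutions satisfy $\sup_x\jr|\pa u(t,x)|\ge A$ at some finite time. If $\pa^2F(0)=0$, then every $A>0$ has this property.
\end{theorem}

Thus the conclusion of (i) holds if and only if \eqref{C} does. Under \eqref{eq-Dini}, condition \eqref{C} holds and $w_\sigma$ is bounded. By Hardy's inequality, $\|\cdot\|_\sigma$ is then equivalent to the norm used in \cite{Shao}. So (i) contains the global existence part of \cite[Theorem 1.1]{Shao}, with the same class of data.

When \eqref{C} fails, the lifespan is controlled by
\[
\Lambda(\eta,T)=\sup\Big\{\int_a^b(m_\zeta+2\eta\, m_\zeta^2)\frac{d\tau}{\tau}:\ \zeta\in\mathcal N,\ 0<a\le b\le\min\{\eta,Ta\}\Big\}.
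\]

\begin{theorem}\label{thm-life}
For every $F$ and $\sigma>0$ there are $\ep_1,C_1,C>0$ such that the following holds. Let the data be admissible with $\|(f,g)\|_\sigma=\ep\le\ep_1$, and put $\eta=C_1\ep$. If $T\ge1$ and $\eta\Lambda(\eta,T)<1$, then the solution exists on $[0,T]$ and satisfies \eqref{eq-decay} there.
\end{theorem}

For small $\eta$ we have $\Lambda(\eta,T)\le2\int_{\eta/T}^{\eta}\rho(\sqrt2\tau)\,d\tau/\tau$. The last integral is the one which governs the lower bound in \cite{Shao}, where the data are unweighted.

For non-negative $F$ with a mild monotonicity property, \eqref{C} decides global existence itself. Define
\[
\mathcal H(T)=\max_{\zeta\in\mathcal N,\ \zeta_0=1}\int_{1/T}^1\frac{F(\tau\zeta)}{\tau^3}\,d\tau,\qquad
\mathcal H^{-1}(y)=\min\{T\ge1:\mathcal H(T)=y\}.
\]

\begin{theorem}\label{thm-blow}
Suppose that $F\ge0$, and that
\begin{equation}\label{eq-mono}
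\frac{F(\tau\zeta)}{\tau}\lesssim\frac{F(\tau'\zeta)}{\tau'}\qquad\text{for }0<\tau\le\tau'\le1,\ \zeta\in\mathcal N,\ \zeta_0=1 .
\end{equation}
Both assumptions hold if $F$ is convex. Then \eqref{C} is equivalent to the boundedness of $\mathcal H$. If $\mathcal H$ is unbounded, let $0\le g_0\in C_c^\infty(\{r>2\})$ be radial and nonzero. There are $c,C>0$ such that, for small $\ep$, the lifespan $T(\ep)$ for the data $(0,\ep g_0)$ satisfies
\[
\mathcal H^{-1}(c/\ep)\le T(\ep)\le C\,\mathcal H^{-1}(C/\ep)\log\mathcal H^{-1}(C/\ep)<\infty .
\]
\end{theorem}

If $F(\tau\zeta)/\tau^2$ is non-decreasing in $\tau$, then $\mathcal H(T^2)\le2\mathcal H(T)$, and the theorem gives $\ep\,\mathcal H(T(\ep))\sim1$. The blow-up results of \cite{CP,Shao} concern convex functions of $u_t$ alone.

One would like to take $\sigma=0$ in Theorem \ref{thm-main}(i). This is not possible.

\begin{theorem}[The weight cannot be removed]\label{thm-weight}
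There is an $F$ satisfying $\pa^2F(0)=0$ and \eqref{C}, and there are radial data $f_j,g_j\in C_c^\infty(M)$ with $\|Y^{\le2}(\nabla f_j,g_j)\|_{L^2}\to0$, none of which has a global solution with $\jr|\pa u|\le1$.
\end{theorem}

One question is left open. For a general $F$ which violates \eqref{C}, Theorem \ref{thm-main}(ii) shows that the decay estimate fails, but it does not say whether $\pa u$ leaves the unit ball.

The proof uses no decay in time. We combine an $r^p$-type weight, as in Dafermos--Rodnianski \cite{DR}, with a degenerate energy, and recover the sharp pointwise bound from an ODE on outgoing rays. For smooth nonlinearities in $\R^3$ this strategy is that of Keir \cite{Keir}; see also \cite{KMS}. Here it has to work with two derivatives of $F$ and with weights which may grow arbitrarily slowly. We make up for this by the transversality of incoming and outgoing waves. Zhang--Zhou \cite{ZZ} exploit the same transversality, through a div-curl lemma, under the null condition.

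We close the introduction with examples. Each formula is meant near $\pa u=0$, and $\beta>0$.
\begin{itemize}
\item Example 1: \eqref{C} holds if $\sup_\zeta\int_0^1\max\{m_\zeta,0\}\,d\tau/\tau<\infty$, as one sees by taking $\lambda$ small. In particular, a Dini condition on $F$ itself is enough, and only on the null cone.
\item Example 2: \eqref{C} holds if $q_0F(q)\le0$ on the null cone. This covers the null form, and $F=-u_t|u_t|(\log|u_t|^{-1})^{-\beta}$ for every $\beta$.
\item Example 3: $F=u_t^2\sin(\log|u_t|^{-1})(\log|u_t|^{-1})^{-\beta}$. Condition \eqref{eq-Dini} requires $\beta>1$. The integrals $\int_a^bm_\zeta\,d\tau/\tau$ are bounded for every $\beta$, so the quadratic term in \eqref{C} decides. The conclusion of Theorem \ref{thm-main}(i) holds if and only if $\beta>1/2$.
\end{itemize}

\section{Preliminary}

\subsection{Notations}
\begin{itemize}
\item $L^pL^q=L^p([0,T];L^q(dx))$ and $L^q_\omega=L^q(\Sp)$. Implicit constants never depend on $T$. We write $\bar\pa\psi=(\pa\psi,\psi/r)$.
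\item $L_\pm=\pa_t\pm\pa_r$ and $V^\pm\psi=L_\pm(r\psi)$. Then $r^2|\D\psi|^2=|V^+\psi|^2+|\nabla_\omega\psi|^2$, and
\begin{gather}
L_\mp V^\pm\psi=r^{-1}\Delta_\omega\psi+r\Box\psi,\label{eq-transport}\\
r\pa\psi=\tfrac12(V^+\psi)(1,\omega)+\tfrac12(V^-\psi)(1,-\omega)+O(|\Omega^{\le1}\psi|).\label{eq-frame}
\end{gather}
\item The cones $C_s^\pm=\{t\mp r=s,\ 0<t<T\}$ carry the measure $dr\,d\omega$. Suprema in $s$ are essential suprema.
\item $k$ is a continuous non-increasing function on $[0,\infty)$ such that
\begin{equation}\label{eq-k}
\jr^{-11/10}\lesssim k(r)\le\frac1{100\jr},\qquad k(r)\lesssim k(2r),\qquad \rho(1/\jr)\lesssim\jr k(r).
\end{equation}
We put $w(r)=\exp\int_0^rk$, so that $1\le w\le\jr^{1/100}$.
\end{itemize}

Given $\sigma>0$, one can choose $k$ with $w\lesssim w_\sigma$. Indeed, let
\[
\tilde\rho(\tau)=\tau^{1/10}+\sup_{y\ge1}y^{-1/10}\rho(\min\{y\tau,1\}).
\]
On $(0,1]$ this function is continuous, non-decreasing, bounded and doubling. Bounding the supremum by a sum over dyadic $y$ gives $\int_a^1\tilde\rho\,d\tau/\tau\lesssim1+\int_a^1\rho\,d\tau/\tau$. So $k=c\,\tilde\rho(1/\jr)/\jr$ works if $c$ is small.

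\subsection{Estimates}
Besides $H^{1/2}(\Sp)\subset L^4$ and $W^{1,4}(\Sp)\subset L^\infty$, we use the trace estimates, for $R\ge1$,
\begin{align}
\|v(R\,\cdot)\|_{L^4_\omega}&\lesssim\|(v,\pa_rv,\Omega v)\|_{L^2([R,R+1]\times\Sp;\,dr\,d\omega)},\label{eq-tr1}\\
\|v(R\,\cdot)\|_{L^4_\omega}&\lesssim R^{-1/2}\|(\nabla v,v/r)\|_{L^2(R<r<2R;\,dx)} .\label{eq-tr2}
\end{align}
They follow from the trace theorem by translation in $r$ and by scaling. The first also yields the weighted Sobolev inequality $\|\jr v\|_{L^\infty}\lesssim\|Y^{\le2}v\|_{L^2}$.

The obstacle enters only through the following consequence of the higher order local energy estimate \cite[Proposition 1.4]{Wang}; see also \cite[Proposition 2.5]{Shao}.

\begin{proposition}\label{prop-LE}
If $\Box v=G$ in $(0,T)\times M$, with the Dirichlet condition and the compatibility conditions of order $3$, then
\begin{multline*}
\|\pa Z^{\le2}v\|_{L^\infty L^2}+\|\pa^{\le3}v\|_{(L^2\cap L^\infty)L^2(r\le4)}\\
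\lesssim\|Y^{\le2}\pa v(0)\|_{L^2}+\|Z^{\le2}G\|_{\jr^{-1}L^2L^2+L^1L^2}+\|Z^{\le1}G\|_{(L^2\cap L^\infty)L^2}.
\end{multline*}
\end{proposition}

We also use the standard local theory, which follows from this estimate by the iteration of \cite{Wang,Shao} on short time intervals. Admissible data with $\sup|\pa u(0)|<1$ have a unique local solution. It extends past a finite time $T$ if $\sup|\pa u|<1$ and $\|Z^{\le2}F(\pa u)(t)\|_{L^2}$ is bounded on $[0,T)$.

Next we define two norms on $[0,T]\times\R^3$:
\begin{align*}
\|\psi\|_X={}&\|w^{-1/2}\bar\pa\psi\|_{L^\infty L^2}+\|(k/w)^{1/2}\bar\pa\psi\|_{L^2L^2}+\|w^{1/2}\D\psi\|_{L^\infty L^2}\\
&+\|(kw)^{1/2}\D\psi\|_{L^2L^2}+\sum_\pm\sup_s\|w^{\pm1/2}V^\pm\psi\|_{L^2(C_s^\pm)},\\
\|G\|_{X'}={}&\|(kw)^{-1/2}G\|_{L^2L^2}\\
&+\inf_{G=G_1+G_2}\Big(\|(w/k)^{1/2}G_1\|_{L^2L^2}+\int\|w^{1/2}rG_2\|_{L^2(C_s^+)}\,ds\Big).
\end{align*}

\begin{lemma}\label{lem-free}
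If $\psi$ is a finite energy solution of $\Box\psi=G\in L^1L^2$ on $[0,T]\times\R^3$, then
\[
\|\psi\|_X\lesssim\|\pa\psi(0)\|_{L^2}+\|w^{1/2}\D\psi(0)\|_{L^2}+\|G\|_{X'} .
\]
\end{lemma}

\begin{proof}
Let $\psi$ first be smooth, and write $V^\pm=V^\pm\psi$ and $\Theta=|\nabla_\omega\psi|^2$. Multiply \eqref{eq-transport} by $2w^{\pm1}V^\pm$ and add the two identities. After integration over $\Sp$,
\begin{multline*}
L_-\big(w|V^+|^2+w^{-1}\Theta\big)+L_+\big(w^{-1}|V^-|^2+w\Theta\big)\\
+k\big(w|V^+|^2+w^{-1}|V^-|^2\big)+B\Theta=2(wV^++w^{-1}V^-)\,rG,
\end{multline*}
where $B=\frac2r(w-w^{-1})-k(w+w^{-1})$. Since $k$ is non-increasing, $\log w\ge rk$. Since $rk\le1/100$, this gives $\tanh\log w\ge\frac23rk$. Hence
\[
B\ge\frac{w-w^{-1}}{2r}\ge\frac{kw}{2}.
\]

Integrate over $\{0<t<T',\ t+r<s'\}$, where $T'\le T$, and over the intersection of this set with $\{t-r<s\}$. The axis contributes nothing, because there $w=1$, $\Theta=0$ and $V^+=-V^-$. All terms on $t=T'$ and on the cones are non-negative. The term $\psi/r$ is recovered from Hardy's inequality
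\[
\int_0^\infty\mu\,\psi^2\,dr\le4\int_0^\infty\mu\,|\pa_r(r\psi)|^2\,dr .
\]
This holds for $\mu=\mathbf 1_{[0,R]}$, hence for all non-increasing $\mu\ge0$, such as truncations of $1/w$ and $k/w$. With all norms and integrals restricted to $t+r<s'$, we obtain
\[
\|\psi\|_X^2\lesssim\|\bar\pa\psi(0)\|_{L^2}^2+\|w^{1/2}\D\psi(0)\|_{L^2}^2+\iiint\big(w|V^+|+w^{-1}|V^-|\big)\,r|G|\,dt\,dr\,d\omega .
\]
The weights are bounded on this region. So the inequality extends to finite energy solutions by mollification, and its right side is finite. By the Cauchy--Schwarz inequality, the last term is $\lesssim\|\psi\|_X\|G\|_{X'}$. We absorb $\|\psi\|_X$ and let $s'\to\infty$.
\end{proof}

\subsection{The reduced equation}
Along an outgoing ray with direction $\omega$, we shall compare $\frac12V^-u$ with solutions of
\begin{equation}\label{eq-ode}
\frac{dV}{dr}=\frac r2F\Big(\frac{V\xi}{r}\Big),\qquad \xi=(1,-\omega).
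\end{equation}
A nonzero solution keeps its sign. With $\zeta=(\operatorname{sgn}V)\xi$, the function $v=|V|$ solves
\begin{equation}\label{eq-v}
\frac{dv}{dr}=\frac{v^2}{2r}\,m_\zeta\Big(\frac vr\Big).
\end{equation}
Put $v_*=1/(1+\rho(1))$.

\begin{lemma}\label{lem-ode}
\textup{(a)} Let $0<v\le v_*$ solve \eqref{eq-v} on $[r_1,r_2]\subset[2,\infty)$, and let $\tau_i=v(r_i)/r_i$. Then $v/r$ is strictly decreasing, and
\[
\int_{\tau_2}^{\tau_1}\Big(m_\zeta+\frac{\min v}{3}\,m_\zeta^2\Big)\frac{d\tau}{\tau}
\le\frac2{v(r_1)}-\frac2{v(r_2)}
\le\int_{\tau_2}^{\tau_1}\big(m_\zeta+(\max v)\,m_\zeta^2\big)\frac{d\tau}{\tau}.
\]

\textup{(b)} Suppose that \eqref{C} fails. Given $0<v_0<\delta\le v_*$ and $R_1\ge2$, there are $\zeta\in\mathcal N$ and $r_0\ge R_1$ such that the solution of \eqref{eq-v} with $v(r_0)=v_0$ reaches the value $\delta$.
\end{lemma}

\begin{proof}
(a) Let $\tau=v/r$ and $m=m_\zeta(\tau)$. Then $|vm|\le1$, and
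\[
\frac{d\log\tau}{d\log r}=\frac{vm}2-1<0,\qquad \frac{d(2/v)}{d\log r}=-m .
\]
Therefore
\[
\frac{d(2/v)}{d\log\tau}=\frac{2m}{2-vm}=m+\frac{v\,m^2}{2-vm}.
\]
It remains to note that $1\le2-vm\le3$.

(b) Let $\lambda=v_0/6$. The interval $[v_0/R_1,1]$ contributes a bounded amount to the integral in \eqref{C}. So there are $\zeta$ and $0<a<b\le v_0/R_1$ with
\[
\int_a^b(m_\zeta+\lambda m_\zeta^2)\frac{d\tau}{\tau}>\frac2{v_0}.
\]
Replace $b$ by an upper limit in $[a,b]$ which maximizes this integral. Then the integral over $[a',b]$ is non-negative for every $a'\in[a,b]$.

Take $r_0=v_0/b$, and suppose that $v$ never reaches $\delta$. As long as $v\ge v_0/2$ and $v/r\ge a$, part (a) gives $v\ge v_0$. By continuity, $v\ge v_0$ until $v/r=a$, and this value is reached because $v/r\to0$. At that point (a) gives $2/v_0-2/v>2/v_0$, which is absurd.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-life}}

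Both parts of Theorem \ref{thm-main} come from one a priori estimate, which does not use \eqref{C}. Given $\delta>0$, let $\Psi_{r_1\to r_2}$ be the flow of \eqref{eq-ode}, with $V$ on the right side replaced by the nearest point of $[-\delta,\delta]$. This flow is globally defined and preserves order.

\begin{proposition}\label{prop-apriori}
There are $\delta_0\in(0,v_*/4]$ and $C_0$ such that the following holds for $0<\delta\le\delta_0$. Let $u$ be a solution on $[0,T]$ with admissible data, and assume that
\[
\jr|\pa u|\le\delta,\qquad
\|Y^{\le2}(\nabla f,g)\|_{L^2}+\|w^{1/2}Y^{\le2}\D(f,g)\|_{L^2(r>2)}\le\ep\le\delta/C_0 .
\]
Put $V=\frac12V^-u$. Then
\begin{gather}
\|\pa u\|_{L^\infty L^\infty}+\|Z^{\le2}F(\pa u)\|_{L^\infty L^2}\lesssim\ep,\label{eq-ap1}\\
|r\pa u-V\xi|\lesssim\ep\quad\text{and}\quad|V|<\delta\qquad\text{for }r\ge8.\label{eq-ap2}
\end{gather}
Moreover, on any segment $\{(s+r',r'\omega):r_0\le r'\le r\}$ in $[0,T]\times M$ with $r_0\ge8$,
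\begin{equation}\label{eq-ap3}
V(r)=\Psi_{r_0\to r}(V_*)\quad\text{for some $V_*$ with}\quad|V_*-V(r_0)|\lesssim\ep\,(r_0^{-1/6}+\delta).
\end{equation}
All constants depend only on $\mathcal K$ and on the constants in \eqref{eq-k}.
\end{proposition}

\begin{proof}
Let $G=F(\pa u)$. Fix smooth radial cutoffs $\chi_0$ and $\chi$, equal to $1$ for $r\le2$ and $r\le3$, and supported in $r<3$ and $r<4$, respectively. Set
\[
N=\|(1-\chi_0)Z^{\le2}u\|_X+\|\pa^{\le3}u\|_{(L^2\cap L^\infty)L^2(r\le4)},\qquad S=\|\mathbf 1_MZ^{\le2}G\|_{X'} .
\]

\emph{Step 1: the nonlinearity at a fixed time.}
By the chain rule and \eqref{eq-k},
\begin{equation}\label{eq-chain}
\begin{aligned}
|Z^{\le1}G|&\lesssim\delta k\,|\pa Z^{\le1}u|,\\
|Z^{\le2}G|&\lesssim\jr k\,\big(|\pa u||\pa Z^{\le2}u|+|\pa Z^{\le1}u|^2\big).
\end{aligned}
\end{equation}
For $R\ge8$, let $A_R=\{R\le r\le2R\}$ and $\tilde A_R=\{R/2\le r\le4R\}$. Let $\phi$ be a radial cutoff adapted to this pair. The fields $Y$ are divergence free, so integration by parts in $\int\phi^4(Yv)^4dx$ gives
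\[
\|Yv\|_{L^4(A_R)}^2\lesssim\|v\|_{L^\infty(\tilde A_R)}\|Y^{\le2}v\|_{L^2(\tilde A_R)}.
\]
We apply this to $v=\pa u$. Time derivatives are handled by the equation, which gives $|\pa\pa_tu|\lesssim|\nabla^{\le1}\pa u|$. For $r\le8$ we use $H^1\subset L^4$ instead. The result is
\begin{equation}\label{eq-fixed}
\begin{aligned}
\|Z^{\le2}G\|_{L^2(A_R)}&\lesssim\delta k(R)\,\|\pa Z^{\le2}u\|_{L^2(\tilde A_R)},\\
\|Z^{\le2}G\|_{L^2(r\le8)}&\lesssim\big(\delta+\|\pa^{\le3}u\|_{L^2(r\le8)}\big)\|\pa^{\le3}u\|_{L^2(r\le8)} .
\end{aligned}
\end{equation}
In particular $\jr Z^{\le2}G\in L^\infty L^2$. Since $(w/k)^{1/2}\lesssim\jr$, the quantity $S$ is finite, is continuous in $T$, and tends to $0$ as $T\to0$.

\emph{Step 2: $N\lesssim\ep+S$.}
The operator $\D$ is covariant under rotations, and $[\D,\nabla]\psi=O(|\bar\pa\psi|/r)$. The tangential part of $\D\pa_t\psi$ is $O(|\Omega\pa_t\psi|/r)$, and its radial part is $\operatorname{div}\D\psi+\Box\psi+O(|\bar\pa\psi|/r)$. Using also $\pa_t^2u=\Delta u+G$, we get, for $r\ge2$,
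\[
|\D Z^{\le2}u|\lesssim|Y^{\le2}\D u|+r^{-1}|\bar\pa Z^{\le2}u|+|Z^{\le1}G| .
\]
By the equation, \eqref{eq-chain} and Hardy's inequality, the data terms are therefore $O(\ep)$ in both applications of Lemma \ref{lem-free} below.

We use the usual cutoff decomposition; see \cite{Wang}. Let $u_1$ solve the wave equation in $\R^3$ with data $(1-\chi)(f,g)$ and source $(1-\chi)G$. Lemma \ref{lem-free} gives $\|Z^{\le2}u_1\|_X\lesssim\ep+S$. The function $u-(1-\chi_0)u_1$ equals $u$ near $\pa M$. It has data $\chi(f,g)$ and source $\chi G-[\Delta,\chi_0]u_1$, both supported in $r\le4$. By Proposition \ref{prop-LE} and \eqref{eq-chain}, the second term of $N$, which we call $N_0$, satisfies $N_0\lesssim\ep+S+\delta N_0$. Hence $N_0\lesssim\ep+S$.

Finally, $(1-\chi_0)Z^\alpha u$ solves the wave equation in $\R^3$ with source $(1-\chi_0)Z^\alpha G+[\Delta,\chi_0]Z^\alpha u$. Another application of Lemma \ref{lem-free} gives $N\lesssim\ep+S$.

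\emph{Step 3: estimates on spheres.}
For $r\ge8$ we have
\begin{equation}\label{eq-sph}
\begin{aligned}
\|r\pa Z^{\le1}u\|_{L^4_\omega}+|r\pa u|&\lesssim w^{1/2}N,\\
\|Z^{\le2}u\|_{L^4_\omega}+|Z^{\le1}u|&\lesssim r^{-1/2}w^{1/2}N,\\
\|V^+Z^{\le1}u\|_{L^4_\omega}+|V^+u|&\lesssim w^{-1/2}N .
\end{aligned}
\end{equation}
The $L^4_\omega$ bounds follow from \eqref{eq-tr1} and \eqref{eq-tr2}. For the last one we use $\Omega V^+=V^+\Omega$ and $\pa_rV^+\psi=\omega\cdot V^+\nabla\psi+L_+\psi$. The pointwise bounds then follow from $W^{1,4}(\Sp)\subset L^\infty$.

\emph{Step 4: a maximal estimate along the cones.}
For dyadic $R\ge8$, give $D_R=[0,T]\times A_R$ the measure $dt\,dr\,d\omega$. Put $P=r|\bar\pa Z^{\le2}u|$ and $Q=r|\D Z^{\le2}u|$. By \eqref{eq-k},
\begin{equation}\label{eq-P}
\|P\|_{L^2(D_R)}\lesssim\big(w(R)/k(R)\big)^{1/2}N\lesssim R^{0.56}N .
\end{equation}
Let $\mathcal M_R^\pm(s)$ be the supremum of $\|V^\pm Z^{\le1}u\|_{L^4_\omega}$ over the segment $t\pm r=s$ of $[0,T]\times[R,2R]$. Up to a constant, it also bounds $|V^\pm u|$ on that segment. We claim that
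\begin{equation}\label{eq-max}
\|\mathcal M_R^\pm\|_{L^2(ds)}\lesssim R^{0.06}N .
\end{equation}

Let $v=V^\pm Z^\alpha u$ with $|\alpha|\le1$. Then $\|v\|_{H^1_\omega}\lesssim\|P\|_{L^2_\omega}$, and $|L_\mp v|\lesssim P/R$ by \eqref{eq-transport} and \eqref{eq-chain}. So along almost every segment,
\[
\big|L_\mp\|v\|_{H^{1/2}_\omega}^2\big|\le2\|v\|_{H^1_\omega}\|L_\mp v\|_{L^2_\omega}\lesssim R^{-1}\|P\|_{L^2_\omega}^2 .
\]
If the segment joins $r=R$ to $r=2R$, we compare the supremum of $\|v\|^2_{H^{1/2}_\omega}$ with its average. Otherwise we compare it with the value at an endpoint on $t=0$ or $t=T$. Integration in $s$ gives
\[
\|\mathcal M_R^\pm\|_{L^2}^2\lesssim R^{-1}\|P\|_{L^2(D_R)}^2+w(R)N^2,
\]
which proves \eqref{eq-max}.

\emph{Step 5: $S\lesssim\delta N+N^2$.}
The estimates \eqref{eq-fixed} give this bound for the first term of the $X'$ norm, and for the whole contribution of $r\le8$. It remains to treat the second term for $r\ge8$. Write
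\[
a_j=|V^+Z^{\le j}u|,\qquad b_j=|V^-Z^{\le j}u|,\qquad c_j=|Z^{\le j+1}u| .
\]
By \eqref{eq-frame}, $r|\pa Z^{\le j}u|\lesssim a_j+b_j+c_j$ for $j=0,1$, and $P\lesssim Q+b_2+c_1$. So \eqref{eq-chain} yields
\[
r|Z^{\le2}G|\lesssim k\,\big[(a_0Q+a_1^2)+(c_0P+c_1^2)+a_0b_2+(b_0P+b_1^2)\big].
\]
Split $Z^{\le2}G=G_1+G_2$ so that the first three groups bound $rG_1$ and the last bounds $rG_2$. We have $\|a_1\|_{L^4_\omega}\lesssim\|Q\|_{L^2_\omega}$ and $\|b_1+c_1\|_{L^4_\omega}\lesssim\|P\|_{L^2_\omega}$. Together with \eqref{eq-sph}, this gives on $D_R$
\begin{align*}
\|a_0Q+a_1^2\|_{L^2_\omega}&\lesssim N\|Q\|_{L^2_\omega},&
\|c_0P+c_1^2\|_{L^2_\omega}&\lesssim R^{-0.49}N\|P\|_{L^2_\omega},\\
\|a_0b_2\|_{L^2_\omega}&\lesssim\mathcal M_R^+(t+r)\|b_2\|_{L^2_\omega},&
\|b_0P+b_1^2\|_{L^2_\omega}&\lesssim\mathcal M_R^-(t-r)\|P\|_{L^2_\omega}.
\end{align*}
The norm $N$ controls the flux through incoming cones, so $\|b_2\|_{L^2(C_s^-\cap D_R)}\lesssim R^{0.01}N$. Hence $\|a_0b_2\|_{L^2(D_R)}\lesssim R^{0.07}N^2$ by \eqref{eq-max}. Using \eqref{eq-P} and $(kw)^{1/2}\lesssim R^{-0.49}$, we obtain
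\[
\|(w/k)^{1/2}rG_1\|_{L^2(D_R)}\lesssim N\|(kw)^{1/2}Q\|_{L^2(D_R)}+R^{-1/3}N^2 .
\]
The $\ell^2$ norm of the right side over dyadic $R$ is $O(N^2)$. By the Cauchy--Schwarz inequality in $s$,
\[
\int\|w^{1/2}rG_2\|_{L^2(C_s^+\cap D_R)}\,ds\lesssim R^{-0.99}\|\mathcal M_R^-\|_{L^2}\|P\|_{L^2(D_R)}\lesssim R^{-1/3}N^2 ,
\]
which is summable in $R$. This proves $S\lesssim\delta N+N^2$.

Steps 2 and 5 give $S\lesssim\delta(\ep+S)+(\ep+S)^2$. By continuity in $T$, we conclude that $S+N\lesssim\ep$. Now \eqref{eq-ap1} and the first part of \eqref{eq-ap2} follow from \eqref{eq-fixed}, \eqref{eq-sph}, \eqref{eq-frame} and the Sobolev embedding in $r\le8$. Also $|V|\le\delta/\sqrt2+|u|/2<\delta$ if $C_0$ is large.

\emph{Step 6: comparison with the reduced equation.}
By \eqref{eq-transport}, $2L_+V=r^{-1}\Delta_\omega u+rG$. By \eqref{eq-frame} and \eqref{eq-sph}, $|r\pa u-V\xi|\lesssim\ep w^{-1/2}$. Hence
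\begin{equation}\label{eq-err}
|rG-rF(V\xi/r)|\lesssim\delta\ep\,kw^{-1/2}.
\end{equation}
We have no pointwise bound on $\Delta_\omega u$, so we estimate its integral instead. For $8\le r_1\le r_2\le2r_1$, consider on the cone $t-r=s$ the function
\[
e(\omega)=\int_{r_1}^{r_2}r^{-1}\Delta_\omega u\,dr=2V(r_2)-2V(r_1)-\int_{r_1}^{r_2}rG\,dr .
\]
This identity holds for every $s$, because $V$, $G$ and $\Delta_\omega u$ are continuous in $(t,r)$ with values in $L^4_\omega$. By \eqref{eq-sph}, the first expression gives $\|e\|_{L^4}\lesssim\ep r_1^{-1/2}w(r_1)^{1/2}$. By \eqref{eq-sph} and \eqref{eq-chain}, the second gives $\|e\|_{W^{1,4}}\lesssim\ep w(r_1)^{1/2}$. Therefore
\[
\|e\|_{L^\infty}\lesssim\|e\|_{L^4}^{1/2}\|e\|_{W^{1,4}}^{1/2}\lesssim\ep r_1^{-1/5}.
\]

The truncated right side of \eqref{eq-ode} has Lipschitz constant $O(\delta k(r))$ in $V$. So, if $\delta_0$ is small, $\Psi_{r\to r'}$ has Lipschitz constant at most $w(\max\{r,r'\})^{1/4}$ for all $r,r'\ge8$. By \eqref{eq-err}, the bound on $e$ and Gronwall's inequality,
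\[
|V(r_2)-\Psi_{r_1\to r_2}V(r_1)|\lesssim\ep r_1^{-1/5}+\delta\ep\int_{r_1}^{r_2}kw^{-1/2}dr .
\]
Pulling this back to $r_0$ gives
\[
|\Psi_{r_2\to r_0}V(r_2)-\Psi_{r_1\to r_0}V(r_1)|\lesssim\ep r_1^{-1/6}+\delta\ep\int_{r_1}^{r_2}kw^{-1/4}dr .
\]
We sum over a dyadic partition of $[r_0,r]$ and use $\int_0^\infty kw^{-1/4}dr\le4$. This proves \eqref{eq-ap3} with $V_*=\Psi_{r\to r_0}V(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-life}]
Choose $k$ with $w\lesssim w_\sigma$, and take $\delta=\delta_0$. Initially $\jr|\pa u|\lesssim\ep$. Suppose that $\jr|\pa u|\le\delta$ on $[0,T']$, where $T'\le T$.

Every point with $r\ge8$ lies on an outgoing segment of length $r-r_0\le T$ which starts on $r=8$ or on $t=0$. At the starting point $r|\pa u|\lesssim\ep$, by \eqref{eq-ap1} or by the bound on the data. By \eqref{eq-ap2} and \eqref{eq-ap3}, $V(r)=\Psi_{r_0\to r}(V_*)$ with $|V_*|\le C_1\ep=\eta$. This fixes $C_1$, and we take $\ep_1$ so small that $2\eta<\delta$.

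Suppose that $v(r')=|\Psi_{r_0\to r'}(V_*)|$ reaches $2\eta$, for the first time at $r_2\le r$. Choose $r_1\in[r_0,r_2)$ with $v(r_1)=\eta$. By Lemma \ref{lem-ode}(a),
\begin{equation}\label{eq-double}
\frac1\eta\le\int_{2\eta/r_2}^{\eta/r_1}(m_\zeta+2\eta\,m_\zeta^2)\frac{d\tau}{\tau}.
\end{equation}
The ratio of the limits is $r_2/(2r_1)\le T$. So the right side is at most $\Lambda(\eta,T)$, contrary to the hypothesis.

Hence $|V|<2\eta$. With \eqref{eq-ap1} and \eqref{eq-ap2}, this gives $\jr|\pa u|\le C\ep\le\delta/2$ on $[0,T']$. The function $\|\jr\pa u(t)\|_{L^\infty}$ is continuous, and \eqref{eq-ap1} allows us to continue the solution. The theorem follows by a continuity argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If \eqref{C} holds and $2\eta\le\min\{\lambda,1\}$, then $\Lambda(\eta,T)$ is bounded uniformly in $\eta$ and $T$. So (i) follows from Theorem \ref{thm-life}.

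For (ii), assume first that $\sup|\pa^2F|\le1$, and take $k=1/(100\jr)$. The constants in Proposition \ref{prop-apriori} then depend only on $\mathcal K$. Fix $U\in C_c^\infty(-1,1)$ with $U'(0)=-2$. Let $\delta\le\delta_0$ be small and $R_1\ge8$ large, both depending only on $\mathcal K$ and $U$. For arbitrarily small $v_0>0$, take $\zeta=\zeta_0(1,-\omega)$ and $r_0$ from Lemma \ref{lem-ode}(b), and put
\[
f=\zeta_0v_0\frac{U(r-r_0)}{r},\qquad g=-\zeta_0v_0\frac{U'(r-r_0)}{r}.
\]
Then $\D(f,g)=0$, the norm of the data is $O(v_0)$ uniformly in $r_0$, and $V=2\zeta_0v_0$ at $t=0$, $r=r_0$.

Suppose that $\|\jr\pa u(t)\|_{L^\infty}<\delta$ as long as the solution exists. Then the solution is global, by \eqref{eq-ap1}. On the ray from $(0,r_0\omega)$, \eqref{eq-ap3} holds with $\zeta_0V_*\ge v_0$, by the choice of $\delta$ and $R_1$. The flow preserves order, so Lemma \ref{lem-ode}(b) shows that $\zeta_0V$ reaches $\delta$. This contradicts \eqref{eq-ap2}. So there is a first time at which $\|\jr\pa u\|_{L^\infty}=\delta$, and up to that time $|\pa u|\lesssim v_0$ by \eqref{eq-ap1}.

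Now let $F$ be general. For $0<b<1$, let $F_b$ be the product of $F$ with a cutoff at scale $b$, equal to $1$ on $|q|\le b$ and supported in $|q|\le2b$. Then $0<\nu:=\sup|\pa^2F_b|\lesssim\rho(2b)$. The function $\tilde F(q)=\nu F_b(q/\nu)$ satisfies $\sup|\pa^2\tilde F|=1$. It violates \eqref{C}, since $\tilde m_\zeta(\tau)=\nu^{-1}m_\zeta(\tau/\nu)$ for small $\tau$.

Let $\tilde u$ be the solution just constructed for $\tilde F$, and put $u=\tilde u/\nu$. If $v_0$ is small, then $|\pa u|\le b$ on the time interval considered. So $u$ solves \eqref{eq-main} there, and $\|\jr\pa u\|_{L^\infty}$ reaches $A=\delta/\nu$. If $\pa^2F(0)=0$, then $A\to\infty$ as $b\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm-blow}}

Since $F\ge0$, we have $m_\zeta\le0$ for $\zeta_0=-1$ and $m_\zeta\ge0$ for $\zeta_0=1$. For small $\lambda$, the integrand in \eqref{C} is non-positive in the first case, and lies between $m_\zeta$ and $2m_\zeta$ in the second. So \eqref{C} holds if and only if $\mathcal H$ is bounded. Assume now that $\mathcal H$ is unbounded, and fix $R\ge8$ with $\operatorname{supp}g_0\subset\{r<R\}$. The solution vanishes for $r\ge R+t$.

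\subsection{The lower bound}
In the proof of Theorem \ref{thm-life}, only segments with $r_0\le R$ need to be considered. The lower limit in \eqref{eq-double} is then at least $\eta/(RT)$. So the right side of \eqref{eq-double} is at most $2\mathcal H(T)+C\log(R/\eta)$. If $\ep\mathcal H(T)\le c$ with $c$ and $\ep$ small, then \eqref{eq-double} is impossible, and the solution exists on $[0,T]$.

\subsection{The upper bound}
We integrate over slabs near the wave front, as in \cite{Zhou,CP,Shao}. The distance from $\pa u$ to a null line is controlled by a weighted energy identity, in the spirit of Alinhac \cite{Al}.

Let $u$ be a solution on $[0,T]$. For $\theta\in\Sp$, put
\[
\zeta=(1,-\theta),\qquad y=\tfrac12\,\pa u\cdot\zeta,\qquad d=|\pa u-y\zeta|,\qquad z=(x\cdot\theta-t-1)_+ .
\]
The vector $y\zeta$ is the orthogonal projection of $\pa u$ on $\R\zeta$. Hence $|y\zeta|\le1$ and $d\le|\nabla u+\theta u_t|$. All constants below are independent of $\theta$. The function $z$ vanishes on $\mathcal K$, so integration by parts gives
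\begin{gather*}
\frac{d}{dt}\int2y\,z^2dx=\int F(\pa u)z^2dx,\\
\frac{d}{dt}\int\tfrac12|\pa u|^2z^2dx+\int|\nabla u+\theta u_t|^2z\,dx=\int F(\pa u)\,u_t\,z^2dx .
\end{gather*}
We have $z\le R$ on the support of $u$, and $|u_t|\le1$. So the second identity implies
\[
\int_0^t\!\!\int d^2z^2\lesssim\ep^2+\int_0^t\!\!\int F(\pa u)z^2 .
\]
Since $F\ge0$, Taylor's formula gives Glaeser's inequality $|\pa F(q)|^2\le2\rho(2)F(q)$ for $|q|\le1$. Thus $\sqrt F$ is Lipschitz on the unit ball, and $F(y\zeta)\lesssim F(\pa u)+d^2$. At $t=0$, the integral $\int2yz^2dx$ is a fixed positive multiple of $\ep$. Hence, for small $\ep$ and some $c_0>0$, the first identity yields
\[
J(t):=c_0\ep+c_0\int_0^t\!\!\int F(y\zeta)z^2\le\int y\,z^2dx\le\mu(t),
\]
where $\mu(t)=\int_{r\le R+t}z^2dx\sim1+t$.

Let $\gamma(\tau)=\min_{\tau\le\tau'\le1}F(\tau'\zeta)/\tau'$. This function is non-decreasing, and $\gamma(\tau)\sim\tau m_\zeta(\tau)$ by \eqref{eq-mono}. The function $h(y)=\int_0^{y_+}\gamma$ is convex and non-decreasing. It satisfies $h(y)\le F(y\zeta)$, and $h(y)\ge\frac y2\gamma(\frac y2)$ for $y>0$. Jensen's inequality gives $J'\ge c_0\,\mu\,h(J/\mu)$. So, for a small $c_1>0$,
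\begin{equation}\label{eq-J}
J'\gtrsim J\,\gamma(s),\qquad\text{where }s(t)=\frac{c_1J(t)}{1+t}\le\frac12 .
\end{equation}
It follows that $(-1/J)'\gtrsim m_\zeta(s)/(1+t)$. On the other hand $-(\log s)'\le1/(1+t)$, because $J$ is non-decreasing. Hence
\[
\int_{s(t)}^{s(0)}m_\zeta\frac{d\tau}{\tau}\le\int_0^t\frac{m_\zeta(s(t'))}{1+t'}\,dt'\lesssim\frac1\ep .
\]
The integral over $[s(0),1]$ is $O(\log\ep^{-1})$. So $s_*=\min_{[0,T]}s$ satisfies $\int_{s_*}^1m_\zeta\,d\tau/\tau\le C_2/\ep$ for some constant $C_2$.

Let $T_1=\mathcal H^{-1}((C_2+1)/\ep)$, and choose $\theta$ so that $\zeta$ attains the maximum in $\mathcal H(T_1)$. Then $s_*>1/T_1$, and
\[
1\le\int_{1/T_1}^{s_*}m_\zeta\frac{d\tau}{\tau}\lesssim\gamma(s_*)\,T_1 .
\]
Now \eqref{eq-J} gives $J'\gtrsim J/T_1$ on $[0,T]$. Therefore $\ep e^{cT/T_1}\lesssim J(T)\lesssim1+T$. Since $\mathcal H(T_1)\lesssim\log T_1$, we have $T_1\ge1/\ep$ for small $\ep$. We conclude that $T\lesssim T_1\log T_1$. \qed

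\section{Proof of Theorem \ref{thm-weight}}

The nonlinearity will damp a long incoming wave train by an amount which depends on the direction. The damping acts like a zone plate, and focuses the wave at a point far from the origin.

\subsection{A focusing free wave}
Fix a nonzero $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\beta(1-y)=\beta(y)$. For large $\ell\in2\pi\mathbb N$, put
\[
V_0(z)=\ell^{-3/4}\beta(z/\ell)\sin z .
\]
Choose $0\le\Gamma\in C_c^\infty(\{\theta\in\R^3:|\theta|<2\})$ with $\Gamma(\theta)=\ell^{3/4}(1-\cos2\ell\theta_1)$ on $\Sp$. For $0\le\eta\le1$, define
\[
V(z,\theta,\eta)=\frac{V_0(z)}{1+\eta\,\Gamma(\theta)|V_0(z)|},\qquad U(z,\theta,\eta)=\int_0^zV(z',\theta,\eta)\,dz' .
\]
Then $\pa_\eta V=-\Gamma|V|V$. Since $V$ is odd about $z=\ell/2$, both $V$ and $U$ are supported in $0\le z\le\ell$.

The function
\[
u_\flat(t,x)=\frac1{2\pi}\int_{\Sp}V(t+x\cdot\theta,\theta,1)\,d\theta
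\]
is a $C^1$ free wave which vanishes for $r\le-t$. By the translation representation of free waves \cite[Chapter IV]{LP}, it has finite energy, and
\begin{equation}\label{eq-LP}
\|\pa u_\flat(t)-r^{-1}V(t+r,\omega,1)(1,\omega)\|_{L^2}\to0\qquad\text{as }t\to-\infty .
\end{equation}
The substitution $z=2\ell\theta_1-\ell$ gives, as $\ell\to\infty$,
\[
\pa_tu_\flat(-\ell,2\ell e_1)=\frac1{2\ell}\int_0^\ell\frac{V_0'(z)\,dz}{\big(1+(1-\cos z)\beta(z/\ell)|\sin z|\big)^2}=(c_\beta+o(1))\,\ell^{-3/4},
\]
where
\[
c_\beta=\frac1{4\pi}\int_0^1\!\!\int_0^{2\pi}\frac{\beta(y)\cos z\,dz\,dy}{\big(1+(1-\cos z)\beta(y)|\sin z|\big)^2}.
\]
Pairing $z$ with $\pi-z$ shows that $c_\beta>0$. So for all large $\ell$,
\begin{equation}\label{eq-focus}
\jr|\pa u_\flat(-\ell,x)|>2\qquad\text{near }x=2\ell e_1 .
\end{equation}

\subsection{One scale}
Fix such an $\ell$, and let $R\ge4\ell^2$. In this subsection constants may depend on $\ell$, but not on $R$ or $F$. Put
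\[
\hat F(q)=-\frac4{\log R}\,q_0|q_0|\,\Gamma(q'/q_0),
\]
with $\hat F=0$ for $q_0=0$. Then $|\pa\hat F(q)|\lesssim|q|/\log R$. Let $0\le\vartheta_R\le1$ be a smooth function which equals $1$ on $[R^{-2},R^{-1/2}]$, is supported in $[R^{-2}/2,2R^{-1/2}]$, and satisfies $|\tau^i\vartheta_R^{(i)}(\tau)|\lesssim1$. Suppose that
\begin{equation}\label{eq-near}
|F(q)-\vartheta_R(|q_0|)\hat F(q)|\le R^{-2}|q|\qquad\text{for }|q|\le1/\ell .
\end{equation}
After a translation in time, we prescribe at $t=-R$ the smooth radial data
\begin{equation}\label{eq-data}
f=U(r-R,\omega,0)/r,\qquad g=V_0(r-R)/r .
\end{equation}
We claim that, if $R$ is large depending only on $\ell$, there is no solution on $[-R,-\ell]$ with $\jr|\pa u|\le1$.

Suppose that $u$ is such a solution. It vanishes for $r\le|t|$, so $|\pa u|\le1/|t|\le1/\ell$. On $[-R,-\sqrt R]$ we compare $u$ with
\[
u_a=r^{-1}U(t+r,\omega,\eta(t)),\qquad \eta(t)=\frac{2\log(R/|t|)}{\log R}.
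\]
This function is supported in $|t|\le r\le|t|+\ell$. There we have
\[
\pa u_a=\frac Vr(1,\omega)+O(r^{-2}),\qquad
\Box u_a=\frac{2\eta'\pa_\eta V}{r}+O(r^{-3})=\hat F(\pa u_a)+O(r^{-3}).
\]
Also $F(\pa u)=\hat F(\pa u)+O(R^{-2}|\pa u|)$ on this time interval, by \eqref{eq-near}. So $E(t)=\|\pa(u-u_a)(t)\|_{L^2}$ satisfies
\[
E'\lesssim\frac{E}{|t|\log R}+R^{-2}(1+E)+t^{-2},\qquad E(-R)\lesssim R^{-1}.
\]
By Gronwall's inequality, $E(-\sqrt R)\lesssim R^{-1/2}$. With \eqref{eq-LP}, this shows that $\|\pa(u-u_\flat)(-\sqrt R)\|_{L^2}\to0$ as $R\to\infty$.

On $[-\sqrt R,-\ell]$, \eqref{eq-near} gives $|F(\pa u)|\lesssim|\pa u|/(\sqrt R\log R)$. By the energy inequality, $\|\pa(u-u_\flat)(-\ell)\|_{L^2}\to0$ as $R\to\infty$, uniformly in $F$. For large $R$ this contradicts \eqref{eq-focus} and $\jr|\pa u|\le1$. The claim is proved.

\subsection{All scales}
Choose $\ell_j$ and $R_j$ inductively as follows. Take $\ell_j$ so large that \eqref{eq-focus} holds and, for $j\ge2$, so that $\ell_j>2R_{j-1}^2$. Then take $R_j\ge4\ell_j^2$ so large that the claim holds, and so that $F_j=\vartheta_{R_j}(|q_0|)\hat F$ satisfies
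\[
|F_j(q)|\le q_0^2,\qquad |\pa^iF_j(q)|\le j^{-1}|q|^{2-i}\quad(i\le2).
\]
This is possible because of the factor $1/\log R_j$. The function $F_j$ is smooth, and is supported where $R_j^{-2}/2\le|q_0|\le1/\ell_j$ and $|q'|\le2|q_0|$. These sets are disjoint and shrink to the origin.

Hence $F=\sum_jF_j$ belongs to $C^2$, has $\pa^{\le2}F(0)=0$, and satisfies \eqref{eq-near} for every $j$. Since $q_0F(q)\le0$, it satisfies \eqref{C}. Let $(f_j,g_j)$ be the data \eqref{eq-data} for $\ell_j$ and $R_j$. Then $\|Y^{\le2}(\nabla f_j,g_j)\|_{L^2}\le C\ell_j^{-1/4}$ with $C$ independent of $j$. By the claim, none of these data has a global solution with $\jr|\pa u|\le1$. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001).

\bibitem{CP} W. Chen and A. Palmieri, On the threshold nature of the Dini continuity for a Glassey derivative-type nonlinearity in a critical semilinear wave equation, arXiv:2306.11478.

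\bibitem{Chr} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, \emph{Comm. Pure Appl. Math.} 39 (1986).

\bibitem{DR} M. Dafermos and I. Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010.

\bibitem{HT} K. Hidano and K. Tsutaya, Global existence and asymptotic behavior of solutions for nonlinear wave equations, \emph{Indiana Univ. Math. J.} 44 (1995).

\bibitem{Hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{John} F. John, Blow-up for quasilinear wave equations in three space dimensions, \emph{Comm. Pure Appl. Math.} 34 (1981).

\bibitem{JK} F. John and S. Klainerman, Almost global existence to nonlinear wave equations in three space dimensions, \emph{Comm. Pure Appl. Math.} 37 (1984).

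\bibitem{KMS} S. Katayama, T. Matoba and H. Sunagawa, Semilinear hyperbolic systems violating the null condition, \emph{Math. Ann.} 361 (2015); arXiv:1206.0066.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, \emph{J. Anal. Math.} 87 (2002).

\bibitem{Keir} J. Keir, Global existence for systems of nonlinear wave equations with bounded, stable asymptotic systems, arXiv:1906.01649.

\bibitem{Kl} S. Klainerman, The null condition and global existence to nonlinear wave equations, \emph{Lectures in Appl. Math.} 23, Amer. Math. Soc., 1986.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.

\bibitem{Shao} K. Shao, Criteria of the existence of global solutions to semilinear wave equations with first-order derivatives on exterior domains, arXiv:2412.05544.

\bibitem{Tz} N. Tzvetkov, Existence of global solutions to nonlinear massless Dirac system and wave equation with small data, \emph{Tsukuba J. Math.} 22 (1998).

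\bibitem{Wang} C. Wang, The Glassey conjecture for nontrapping obstacles, \emph{J. Differential Equations} 259 (2015); arXiv:1312.7433.

\bibitem{ZZ} Z. Zhang and Y. Zhou, Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition, arXiv:2608.29500.

\bibitem{Zhou} Y. Zhou, Blow up of solutions to the Cauchy problem for nonlinear wave equations, \emph{Chinese Ann. Math. Ser. B} 22 (2001).

\end{thebibliography}

\end{document}
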